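\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof that traces determine Cuntz--Pedersen equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Robert proved that two positive elements of an arbitrary C*-algebra agree on all lower semicontinuous traces if and only if they are Cuntz--Pedersen equivalent. He also proved a corresponding comparison theorem. We give a short, self-contained proof of both statements, using only continuous functional calculus and the separation of a point from a closed convex set.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a C*-algebra. A \emph{trace} on $A$ is an additive, homogeneous map $\tau\colon A^+\to[0,\infty]$ with $\tau(xx^*)=\tau(x^*x)$ for all $x\in A$. Let $T(A)$ be the set of lower semicontinuous traces. For $a,b\in A^+$, write $a\sim b$ if
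\[
a=\sum_{i=1}^\infty x_ix_i^*\qquad\text{and}\qquad b=\sum_{i=1}^\infty x_i^*x_i
\]
for some $x_i\in A$, with both series converging in norm. Write $a\preceq b$ if $a\sim a'\le b$ for some $a'\in A^+$.

\begin{theorem}[Robert {\cite[Theorem 1]{Rob}}]
Let $A$ be any C*-algebra and let $a,b\in A^+$.
\begin{enumerate}
\item[(i)] $\tau(a)\le\tau(b)$ for all $\tau\in T(A)$ if and only if for every $\eps>0$ there is $\delta>0$ such that $(a-\eps)_+\preceq(b-\delta)_+$.
\item[(ii)] $\tau(a)=\tau(b)$ for all $\tau\in T(A)$ if and only if $a\sim b$.
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
Cuntz and Pedersen \cite{CP} proved (ii) for simple C*-algebras and left the general case open. The only proof of the general case that I have found is Robert's, and later papers such as \cite{NRS,Can} refer to \cite{Rob} for the theorem. His proof of (i) builds an ordered semigroup from $A^+$. It uses:
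\begin{itemize}
\item the transitivity of $\sim$ and $\preceq$ \cite{CP}, which rests on Pedersen's noncommutative Riesz decomposition;
\item the Kirchberg--R{\o}rdam lemma \cite[Lemma 2.2]{KR};
\item three relations between cut-downs \cite[Proposition 2.3]{ERS};
\item the comparison theorem for almost unperforated ordered semigroups \cite[Proposition 3.2]{Ror};
\item the Pedersen ideal and the traces attached to closed ideals;
\item the lower semicontinuous regularization of a trace \cite[Lemma 3.1]{ERS}.
\end{itemize}
He then deduces (ii) from two cancellation statements for $\preceq$ and $\sim$, together with an interlacing argument adapted from \cite[Lemma 7.4]{CP}.

\subsection*{What is new}
The contribution of this note is a simpler proof of the full theorem. Of the ingredients above it keeps only a form of the Kirchberg--R{\o}rdam lemma, which we prove. Not even the transitivity of $\sim$ is used. There are two ideas.

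For (i), we separate $a$ from a convex subset of $A$ itself, and turn the separating functional into a trace by taking a supremum. This supremum can be written in two ways. One is visibly superadditive, and the other is visibly subadditive and lower semicontinuous.

For (ii), we repeatedly subtract equivalent pieces from $a$ and $b$, each time leaving a small multiple of both elements behind. Infinite trace values then stay infinite, so only real numbers ever have to be cancelled.

The two auxiliary lemmas have classical sources. For positive functionals, the trace in Lemma~\ref{trace} is Pedersen's smallest dominating trace \cite[5.2.7]{Ped}; see also \cite[Lemma 4.6]{CP}. Our two formulas show that it is a trace without any appeal to Riesz decomposition. Lemma~\ref{cut} combines the cut-down of \cite[Lemma 2.2]{KR} with the standard factorization argument of \cite[\S1.4]{Ped}. None of the cited results is assumed below.

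\subsection*{Conventions}
Scalars, inverses and inequalities involving $1$ are taken in the unitization $\tilde A$. Sums written without limits are finite.

\section{Two lemmas}

For $c\in A^+$, define two subsets of $A^+$:
\begin{align*}
D(c)&=\Big\{\sum x_ix_i^* \;:\; x_i\in A,\ \sum x_i^*x_i\le c\Big\},\\
E(c)&=\Big\{\sum y_icy_i^* \;:\; y_i\in A,\ \sum y_i^*y_i\le 1\Big\}.
\end{align*}
Directly from the definitions, $D(c)$ contains $0$ and $c$, and for $t\ge0$ and $c'\in A^+$,
\begin{equation}\label{obvious}
D(tc)=tD(c),\qquad D(c)+D(c')\subseteq D(c+c'),\qquad E(c+c')\subseteq E(c)+E(c').
\end{equation}
The first two relations show that $D(c)$ is convex.

\begin{lemma}\label{trace}
We have $E(c)\subseteq D(c)\subseteq\overline{E(c)}$ for all $c\in A^+$. For every bounded real-linear functional $f\colon A_{\mathrm{sa}}\to\mathbb R$, the formula
\[
\tau_f(c)=\sup f(D(c))=\sup f(E(c))
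\]
defines a lower semicontinuous trace, and $\tau_f\ge f$ on $A^+$.
\end{lemma}

\begin{proof}
Taking $x_i=y_iz$ shows that
\begin{equation}\label{swap}
E(zz^*)\subseteq D(z^*z)\qquad(z\in A).
\end{equation}
With $z=c^{1/2}$, this gives $E(c)\subseteq D(c)$. Next, suppose that $\sum_{i=1}^n x_i^*x_i\le c$. For $s>0$ put $y_i=x_i(c+s)^{-1/2}\in A$. Then $\sum y_i^*y_i\le c(c+s)^{-1}\le1$, and
\[
\Big\|\sum x_ix_i^*-\sum y_icy_i^*\Big\|=s\,\Big\|\sum y_iy_i^*\Big\|\le ns.
\]
Letting $s\to0$ gives $D(c)\subseteq\overline{E(c)}$. Hence the two suprema agree.

Since $0,c\in D(c)$, we have $\tau_f(c)\ge\max(0,f(c))$. By \eqref{obvious}, $\tau_f$ is homogeneous, superadditive and subadditive. By \eqref{swap}, $\tau_f(zz^*)\le\tau_f(z^*z)$, and replacing $z$ by $z^*$ gives equality. Finally, $\tau_f$ is lower semicontinuous because it is the supremum of the continuous functions $c\mapsto f(\sum y_icy_i^*)$, taken over all finite families with $\sum y_i^*y_i\le1$.
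\end{proof}

\begin{lemma}\label{cut}
Let $a,b\in A^+$. If $c\in D(b)$ and $\|a-c\|<\eps$, then $(a-\eps)_+\in D(b)$.
\end{lemma}

\begin{proof}
Write $c=\sum x_ix_i^*$ with $\sum x_i^*x_i\le b$, and let $\eta=\|a-c\|$. Let $e=g(a)$, where $g(t)=\sqrt{(t-\eps)/(t-\eta)}$ for $t\ge\eps$ and $g(t)=0$ otherwise. Then $0\le e\le1$ and
\[
p:=(a-\eps)_+=e(a-\eta)e\le ece=:q.
\]
Put $u_i=ex_i$, so that $\sum u_iu_i^*=q$ and $\sum u_i^*u_i\le b$. For $s>0$, the element $d_s=p^{1/2}(q+s)^{-1/2}$ satisfies $d_s^*d_s\le q(q+s)^{-1}\le1$. Therefore
\[
\sum(d_su_i)^*(d_su_i)\le b,\qquad
\sum(d_su_i)(d_su_i)^*=d_sqd_s^*=p-s\,d_sd_s^*\longrightarrow p\quad(s\to0).
\]
So it suffices to show that each $d_su_i$ converges as $s\to0$, for the limits then witness $p\in D(b)$.

Since $p\le q$ and $u_iu_i^*\le q$, the C*-identity gives $\|p^{1/2}hu_i\|\le\|q^{1/2}hu_i\|\le\|q^{1/2}hq^{1/2}\|$ for all $h\in\tilde A$. Hence
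\[
\|d_su_i-d_tu_i\|\le\big\|q(q+s)^{-1/2}-q(q+t)^{-1/2}\big\|.
\]
The right side tends to $0$ as $s,t\to0$, because $|\lambda(\lambda+s)^{-1/2}-\lambda^{1/2}|\le s^{1/2}$ for all $\lambda\ge0$.
\end{proof}

\section{Proof of the theorem}

\subsection*{The ``if'' directions}
Let $\tau\in T(A)$. Being additive, $\tau$ is monotone. Being also lower semicontinuous, it is additive on norm-convergent series of positive elements. So $a\sim b$ implies $\tau(a)=\tau(b)$, and $a\preceq b$ implies $\tau(a)\le\tau(b)$. The condition in (i) therefore gives $\tau(a)\le\liminf_{\eps\to0}\tau((a-\eps)_+)\le\tau(b)$.

\subsection*{Part (i), ``only if''}
Suppose that $\tau(a)\le\tau(b)$ for all $\tau\in T(A)$. By Lemma~\ref{trace}, every bounded real-linear functional $f$ on $A_{\mathrm{sa}}$ satisfies
\[
f(a)\le\tau_f(a)\le\tau_f(b)=\sup f(D(b)).
\]
Since $D(b)$ is convex, the Hahn--Banach separation theorem gives $a\in\overline{D(b)}=\overline{E(b)}$.

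Given $\eps>0$, choose $y_i\in A$ with $\sum y_i^*y_i\le1$ and $\|a-\sum y_iby_i^*\|<\eps$. For small $\delta>0$, the element $c=\sum y_i(b-\delta)_+y_i^*$ still satisfies $\|a-c\|<\eps$. It lies in $E((b-\delta)_+)\subseteq D((b-\delta)_+)$, so Lemma~\ref{cut} gives
\begin{equation}\label{finite}
(a-\eps)_+\in D((b-\delta)_+).
\end{equation}
Thus $(a-\eps)_+\preceq(b-\delta)_+$, and finitely many $x_i$ suffice to witness this.

\subsection*{Part (ii), ``only if''}
Call a pair $(a,b)$ \emph{balanced} if $a,b\in A^+$ and $\tau(a)=\tau(b)$ for all $\tau\in T(A)$.

\medskip\noindent
\textbf{Claim.} \emph{If $(a,b)$ is balanced and $\gamma>0$, there are finitely many $x_i\in A$ such that
\[
a'=a-\sum x_ix_i^*\qquad\text{and}\qquad b'=b-\sum x_i^*x_i
\]
form a balanced pair with $\|a'\|<\gamma$.}

\medskip
To prove this, choose $0<\eps<1$ with $\eps(1+\|a\|)<\gamma$. By \eqref{finite}, we can write $(a-\eps)_+=\sum v_iv_i^*$ with $\sum v_i^*v_i\le b$. Put $x_i=\sqrt{1-\eps}\,v_i$. Then $a'=a-(1-\eps)(a-\eps)_+$ has norm at most $\eps(1+\|a\|)$, and
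\[
a'\ge\eps a,\qquad b'\ge\eps b.
\]
Let $\tau\in T(A)$. If $\tau(a)=\tau(b)=\infty$, these inequalities give $\tau(a')=\tau(b')=\infty$. If $\tau(a)=\tau(b)<\infty$, then all terms below are finite, and
\[
\tau(a')=\tau(a)-\sum\tau(x_ix_i^*)=\tau(b)-\sum\tau(x_i^*x_i)=\tau(b').
\]
This proves the Claim. By applying it to $(b,a)$ and taking adjoints of the $x_i$, we can arrange $\|b'\|<\gamma$ instead.

\medskip
Now let $(a_0,b_0)=(a,b)$ be balanced. Using the two versions of the Claim alternately, we obtain elements $x_i\in A$ and integers $k_1<k_2<\cdots$ such that the pairs
\[
a_n=a-\sum_{i=1}^{k_n}x_ix_i^*,\qquad b_n=b-\sum_{i=1}^{k_n}x_i^*x_i
\]
are balanced, with $\|a_n\|<1/n$ for odd $n$ and $\|b_n\|<1/n$ for even $n\ge2$. The remainders $a-\sum_{i=1}^kx_ix_i^*$ and $b-\sum_{i=1}^kx_i^*x_i$ are positive and decrease with $k$, and each has a subsequence tending to $0$ in norm. Hence both tend to $0$ in norm. That is, $a\sim b$. \qed

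\begin{remark}
The factor $\sqrt{1-\eps}$ is what keeps the pair balanced. Subtracting arbitrary equivalent pieces need not do so. For example, if $a=b=1$ and $x$ is a nonunitary isometry, then $a-xx^*\ne0=b-x^*x$. These remainders are distinguished by the trace that is infinite on every nonzero positive element.
\end{remark}

\end{document}
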